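\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mf}{\mathfrak}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}

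\begin{document}

\title[Plancherel density from one Hecke operator]
{Generalised Whittaker models of hook type:\\ Plancherel density from one Hecke operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan and Wang used the theta correspondence to prove the conjecture of Ben-Zvi, Sakellaridis and Venkatesh on the local Plancherel density for the hook-type hyperspherical varieties of $\Or_{2k}$. We give an elementary proof of their theorem. Beyond the Satake isomorphism, it needs only the action of a single Hecke operator, which is found by counting points on a quadric over the residue field.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gan and Wang \cite{GW2} verified the local numerical conjecture of \cite[Section 9]{BZSV} for a family of dual pairs of hyperspherical varieties. Their argument passes through a spectral decomposition of the whole $L^2$-space. The statement itself concerns only the action of the spherical Hecke algebra on one function, and we prove it here without leaving that setting.

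\subsection{Background}
Let $X$ be a spherical variety, possibly twisted by a character, for a split $p$-adic group $G$. The spherical Hecke algebra acts on $L^2(X)$ by commuting normal operators. The characteristic function $\phi_0$ of the integral points of $X$, called the basic function, therefore has a spectral measure on the space of Satake parameters. This is its \emph{Plancherel density}. Relative Langlands duality predicts that the density is a local $L$-value, which can be read off from the Hamiltonian $G^\vee$-variety dual to the twisted cotangent bundle of $X$.

\subsection{The dual pairs of \cite{GW1}}
Let $G=\Or_{2k}$ be split, let $1\le a\le k-1$, and put $m=k-a$. In \cite[Section 7.1]{GW1}, the following hyperspherical varieties, both with trivial symplectic representation, were proposed as a dual pair:
\begin{itemize}
\item $M_1$, given by the map $\Or_{2a+1}\times\SL_2\to\Or_{2k}$ for the partition $[2m-1,1^{2a+1}]$;
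\item $M_2$, given by the map $\Or_{2m+1}\times\SL_2\to\Or_{2k}$ for the partition $[2a-1,1^{2m+1}]$.
\end{itemize}
The variety $M_2$ is the twisted cotangent bundle of a space $X=(\Or_{2m+1}U,\chi)\bs G$, recalled in Section~\ref{sec:prelim}. On the dual side $M_1\cong V_X\times^{G_X^\vee}G^\vee$, where
\[ G_X^\vee=\Or_{2a+1},\qquad V_X=\mf{so}_{2a+1}^\perp\cap\mf{so}_{2k}^{e}. \]
Here $e$ is the nilpotent element defining $M_1$, and a vector of $\mf{sl}_2$-weight $j$ in $V_X$ has degree $j+2$.

\subsection{Main result}
Write $A^\vee=(\CC^\times)^k$ and $A_X^\vee=(\CC^\times)^a$ for the maximal tori of $G^\vee$ and $G_X^\vee$, the second embedded as the first $a$ coordinates. Their Weyl groups $W$ and $W_X$ permute and invert the coordinates. Let $dt$ be the Haar probability measure on the maximal compact subgroup $A_X^{\vee(1)}$ of $A_X^\vee$. Half the coweight of the $\SL_2$ defining $M_1$ is $\rho_{L(X)}=(0,\dots,0,m-1,\dots,1,0)$. We normalise the measure on $X$ as in \cite{BZSV,GW2}; see Section~\ref{ss:measures}.

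The following is the main theorem of \cite{GW2}.

\begin{thm}\label{thm:main}
The Plancherel density of $\phi_0$ is the image, under the map $A_X^{\vee(1)}\to A^\vee/W$, $t\mapsto t\cdot q^{-\rho_{L(X)}}$, of the measure
\[ d\mu_X(t)=\frac{1}{|W_X|}\,\frac{\det(I-t|_{\mf g_X^\vee/\mf a_X^\vee})}{\det(I-(t,q^{-1/2})|_{V_X})}\,dt, \]
where $q$ is the cardinality of the residue field.
\end{thm}

Exchanging $a$ and $m$ exchanges $M_1$ and $M_2$. The theorem thus gives the numerical conjecture \cite[Proposition 9.2.1]{BZSV} for the pair $(M_1,M_2)$ in both directions.

The paper \cite{GW2} also describes the ramified spectrum of $L^2(X)$, on the way to Theorem~\ref{thm:main}, and gives applications to global periods. We neither use nor reprove those results.

\subsection{Method of proof}
An unramified function on $X$ amounts to a function on the cone of partitions with at most $a$ parts. The proof has three steps.
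\begin{itemize}
\item Far from the walls of the cone, every Hecke operator acts by translations, whose coefficients are those of its Satake transform (Proposition~\ref{prop:deep}).
\item For one operator $T$, made from the sum over Kneser neighbours, we compute the action on the whole cone (Proposition~\ref{prop:T}).
\item The powers of $T$ cannot keep a non-zero finitely supported function near the walls (Lemma~\ref{lem:escape}). As all Hecke operators commute with $T$, the first two steps determine them everywhere.
\end{itemize}
This gives a closed formula for every Hecke translate of $\phi_0$, and Theorem~\ref{thm:main} follows by evaluating at the origin. The factor $q^{-m}$ in the $L$-value comes from the term of $T$ at one wall.

The proof in \cite{GW2} combines the Gomez--Zhu theorem on Whittaker coinvariants, the $L^2$-theta correspondence with $\Sp_{2a}$, the Whittaker--Plancherel theorem, and an inner product identity for stabilised integrals. The density is then evaluated using the doubling zeta integral, the unramified theta correspondence, and the formulas of Casselman--Shalika and Macdonald. Another approach to unramified Plancherel formulas is Sakellaridis's general theory \cite{Sa1}, which is compared with the conjecture in \cite[Section 9]{BZSV}. Like the earlier work \cite{KMS} on orthogonal groups, it computes eigenfunctions from the functional equations of intertwining operators. None of these tools is used below. We take as known the Iwasawa decomposition, the Satake isomorphism and the Weyl denominator formula.

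Several of the ideas have precedents. Solving Hecke recursions on a cone goes back to Shintani \cite{Sh}; see \cite{Gu,CZ} for direct treatments of other modules of compactly supported functions. Sorting neighbours by their intersection with a fixed sublattice is familiar from the Eichler commutation relations \cite{CL}. The first step is an elementary case of the asymptotics of \cite[Section 5]{SV}, and formula \eqref{eq:explicit} has the shape of the inverse Satake transforms of \cite{Sa2}. The function $\beta$ in it is of the Bernstein--Szeg\H{o} type studied in \cite{DMR}. The identity behind the third step is the classical count of skew standard tableaux, in the form given in \cite{OO}. The contribution of this paper is to use that count to reduce the whole Hecke algebra to one operator, and to compute this operator on $X$.

\section{Preliminaries}\label{sec:prelim}

As in \cite{GW2}, $F$ is a $p$-adic field with $p$ odd. We write $\oo$ for its ring of integers, $\pp=\varpi\oo$ for the maximal ideal, $\kappa$ for the residue field, and $q=|\kappa|$. The character $\psi$ of $F$ is trivial on $\oo$ but not on $\pp^{-1}$. We put
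\[ \eta=q^{-m},\qquad \rho=(k-1,\dots,1,0)\in\Z^k. \]
The standard basis of $\Z^k$ is $\ep_1,\dots,\ep_k$, and $\Z^a$ is the span of $\ep_1,\dots,\ep_a$.

\subsection{The case under consideration}
Let $V$ have basis $e_{\pm1},\dots,e_{\pm k}$, quadratic form $Q(x)=\sum_{i=1}^k x_ix_{-i}$ and bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $\Lambda_0$ be the $\oo$-span of the basis, and $K$ its stabiliser in $G=\Or(V)$. For $\nu\in\Z^k$, the element $\varpi^\nu\in G$ multiplies $e_{\pm i}$ by $\varpi^{\pm\nu_i}$.

Consider the flag $\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_k\rangle$. Let $N$ be the unipotent radical of its stabiliser, and $U$ that of the stabiliser of its first $a-1$ members. Put
\[ v_i=e_i\quad(i<a),\qquad v_a=e_a+e_{-a},\qquad E=\langle v_1,\dots,v_a\rangle, \]
so that
\begin{equation}\label{eq:QE}
Q(c_1v_1+\dots+c_av_a)=c_a^2.
\end{equation}
Let $V_0=\langle e_{\pm a},\dots,e_{\pm k}\rangle$, and let $L\cong\Or_{2m+1}$ be the stabiliser of $v_a$ in $\Or(V_0)$. The group $H=LU$ preserves $E$. In the basis $v_i$, it acts on $E$ through the group $N_E$ of upper unitriangular matrices. For $y\in H$ acting by the matrix $(n_{ij})$, put
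\[ \chi(y)=\psi(n_{12}+n_{23}+\dots+n_{a-1,a}). \]
Then $X=(H,\chi)\bs G$ is the space of \cite[Section 2.2]{GW2}, written in coordinates. Multiplying $Q$ or the summands $n_{i,i+1}$ by units, as other conventions do, changes these data only by conjugation in $K$.

Let $\Sch(X)$ be the space of smooth functions on $G$, compactly supported modulo $H$, with $\phi(yg)=\chi(y)\phi(g)$ for $y\in H$. The basic function $\phi_0$ is supported on $HK$ and equals $1$ on $K$.

\subsection{Hecke algebra}
Let $\He$ be the convolution algebra of compactly supported bi-$K$-invariant functions on $G$, with unit $1_K$. By the Iwasawa decomposition, we may choose representatives of $G/K$ of the form $b=n\varpi^\nu$ with $n\in N$ and $\nu\in\Z^k$. The action of $h\in\He$ on $\Sch(X)^K$ and its Satake transform are the finite sums
\begin{equation}\label{eq:satake}
(h\phi)(g)=\sum_b h(b)\phi(gb),\qquad
\hat h(z)=\sum_{b=n\varpi^\nu}h(b)\,q^{-\langle\rho,\nu\rangle}z^\nu .
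\end{equation}
Satake's theorem \cite{Sat,Gr} says that $h\mapsto\hat h$ is an algebra isomorphism $\He\to\CC[A^\vee]^W$. It takes the adjoint $h^*(g)=\overline{h(g^{-1})}$ to $z\mapsto\overline{\hat h(\bar z^{-1})}$. (Restriction identifies $\He$ with the part of the Hecke algebra of $\SO_{2k}$ fixed by the reflection $e_k\leftrightarrow e_{-k}$, so this follows from the connected case.) In particular $\He$ is commutative.

Let $R=\CC[A_X^\vee]^{W_X}$, and define $h_X\in R$ by
\begin{equation}\label{eq:hX}
h_X(t)=\hat h(t\cdot q^{-\rho_{L(X)}})=\hat h(t_1,\dots,t_a,q^{m-1},\dots,q,1).
\end{equation}

\subsection{Measures}\label{ss:measures}
The measure on $X$ used in \cite[Section 5]{GW2}, following \cite{BZSV}, is the Tamagawa measure divided by $q^{-\dim G}|\SO_{2k}(\kappa)|$. The underlying variety of $X$ is $\SO_{2m+1}U\bs\SO_{2k}$, with connected stabiliser, so
\begin{equation}\label{eq:vol}
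\vol(X(\oo))=\frac{q^{\dim\SO_{2m+1}}}{|\SO_{2m+1}(\kappa)|}=\prod_{j=1}^m(1-q^{-2j})^{-1}.
\end{equation}

The Plancherel density $\mu$ of $\phi_0$ is a compactly supported measure on the set of $*$-characters of $\He$, that is, of classes $z\in A^\vee/W$ with $\bar z^{-1}\in Wz$. It satisfies $\langle h\phi_0,\phi_0\rangle=\int\hat h\,d\mu$. On this set the functions $\hat h$ separate points and are closed under complex conjugation. By the Stone--Weierstrass theorem, their integrals determine a compactly supported measure there. The set contains $t\cdot q^{-\rho_{L(X)}}$ for all $t\in A_X^{\vee(1)}$. Hence Theorem~\ref{thm:main} is equivalent to
\begin{equation}\label{eq:goal}
\langle h\phi_0,\phi_0\rangle=\int_{A_X^{\vee(1)}}h_X\,d\mu_X\qquad\text{for all }h\in\He.
\end{equation}

\subsection{Lattices}
We regard $\phi\in\Sch(X)^K$ as a function on the set of lattices $G\Lambda_0=G/K$. Its value at $\Lambda$ will be read off from $\Lambda\cap E$. We begin with a standard fact.

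\begin{lem}\label{lem:primitive}
Every $x\in\Lambda_0\setminus\varpi\Lambda_0$ lies in the $K$-orbit of $e_1+Q(x)e_{-1}$.
\end{lem}

\begin{proof}
After applying a monomial matrix in $K$, we have $x=e_1+y+ce_{-1}$ with $y\perp e_{\pm1}$. The map
\[ e_1\mapsto e_1+y-Q(y)e_{-1},\quad e_{-1}\mapsto e_{-1},\quad w\mapsto w-(w,y)e_{-1}\ \ (w\perp e_{\pm1}) \]
lies in $K$ and sends $e_1+Q(x)e_{-1}$ to $x$.
\end{proof}

For $\la\in\Z^a$, put $\Lambda_\la=\varpi^\la\Lambda_0$ and $\Gamma_\la=\bigoplus_i\pp^{\la_i}v_i$. If $\la_a\ge0$, then $\Lambda_\la\cap E=\Gamma_\la$. We say that $\Lambda\in G\Lambda_0$ has \emph{type $\la$} if $\Lambda\cap E=n\Gamma_\la$ for some $n\in N_E$ with entries in $\oo$.

Let $\Pa=\{\la\in\Z^a:\la_1\ge\dots\ge\la_a\ge0\}$. Let $C_c(\Pa)$ be the space of finitely supported functions on $\Pa$, always extended by zero to $\Z^a$. For $\phi\in\Sch(X)^K$ put
\[ \wt\phi(\la)=q^{\langle\rho,\la\rangle}\phi(\Lambda_\la)\qquad(\la\in\Pa). \]

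\begin{lem}\label{lem:orbits}
The map $\phi\mapsto\wt\phi$ is a bijection $\Sch(X)^K\to C_c(\Pa)$, and $\wt\phi_0$ is the characteristic function of $0$. If $\Lambda$ has type $\la\in\Z^a$, then $\phi(\Lambda)=q^{-\langle\rho,\la\rangle}\wt\phi(\la)$.
\end{lem}

\begin{proof}
By the Iwasawa decomposition, each $U$-orbit of lattices contains some $\varpi^{\nu}g\Lambda_0$ with $\nu\in\Z^{a-1}$ and $g\in\Or(V_0)$. Choose $j$ so that $x=\varpi^jg^{-1}v_a$ lies in $\Lambda_0\setminus\varpi\Lambda_0$. Then $Q(x)=\varpi^{2j}$, so $j\ge0$. By Lemma~\ref{lem:primitive} applied to $V_0$, the vector $g^{-1}v_a$ is conjugate under $K\cap\Or(V_0)$ to $\varpi^{-j}e_a+\varpi^je_{-a}=\varpi^{-j\ep_a}v_a$. Thus $g\in L\varpi^{j\ep_a}K$, and every $H$-orbit contains some $\Lambda_\la$ with $\la_a\ge0$. This $\la$ is unique, because the $\Gamma_\la$ lie in distinct $N_E$-orbits.

Suppose that $\la_i<\la_{i+1}$ for some $i<a$. For $c\in\pp^{-1}$, the root element of $U$ given by $e_{i+1}\mapsto e_{i+1}+ce_i$ and $e_{-i}\mapsto e_{-i}-ce_{-i-1}$ fixes $\Lambda_\la$, and $\chi$ takes the value $\psi(c)$ on it. So every $\phi$ vanishes on $H\Lambda_\la$. If instead $\la\in\Pa$, the stabiliser of $\Gamma_\la$ in $N_E$ has entries in $\oo$, so $\chi$ is trivial on the stabiliser of $\Lambda_\la$ in $H$. This proves the first sentence.

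If $\Lambda\cap E=n\Gamma_\la$ with $n$ integral, the first paragraph shows that $\la_a\ge0$ and $\Lambda=y\Lambda_\la$ with $y\in H$. For $\la\notin\Pa$, both sides of the asserted formula vanish. For $\la\in\Pa$, the matrix $n^{-1}y|_E$ fixes $\Gamma_\la$, so $y|_E$ is integral and $\chi(y)=1$.
\end{proof}

\section{Hecke action}\label{sec:hecke}

In this section we determine the $\He$-module $\Sch(X)^K$. One count is postponed to Section~\ref{sec:neighbours}.

\subsection{Far from the walls}
For $C\ge0$, call $\la\in\Pa$ \emph{$C$-deep} if the numbers $\la_1-\la_2,\dots,\la_{a-1}-\la_a,\la_a$ are all at least $C$.

\begin{prop}\label{prop:deep}
Let $h\in\He$ and write $h_X(t)=\sum_{\nu\in\Z^a}c_\nu t^\nu$. There is a constant $C$, depending only on $h$, such that for all $\phi\in\Sch(X)^K$ and all $C$-deep $\la$,
\[ \wt{h\phi}(\la)=\sum_\nu c_\nu\,\wt\phi(\la+\nu). \]
\end{prop}

\begin{proof}
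Fix one of the finitely many representatives $b=n\varpi^{\nu'}$ with $h(b)\ne0$, and let $\nu=(\nu'_1,\dots,\nu'_a)$. We claim that $\varpi^\la b\Lambda_0$ has type $\la+\nu$ when $\la$ is deep enough.

The vector $\sum_{i\le a} x_i\varpi^{\la_i}v_i$ lies in $\varpi^\la b\Lambda_0$ if and only if
\[ (x_1e_1+\dots+x_ae_a)+\varpi^{2\la_a}x_ae_{-a}\in b\Lambda_0 . \]
Use the ultrametric norm on $V$ with unit ball $b\Lambda_0$. Once $\la_a$ is large, the second summand has strictly smaller norm than the first for every non-zero $x\in F^a$, so it may be dropped. As $b$ preserves $\langle e_1,\dots,e_a\rangle$, the condition then says that $x$ lies in the $\oo$-span of the columns of the matrix $(n_{ij}\varpi^{\nu_j})_{1\le i,j\le a}$. Therefore
\[ \varpi^\la b\Lambda_0\cap E=\big(\varpi^{\la_i-\la_j}n_{ij}\big)_{1\le i,j\le a}\,\Gamma_{\la+\nu}. \]
This unitriangular matrix is integral for deep $\la$, which proves the claim.

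By Lemma~\ref{lem:orbits}, $b$ contributes $h(b)q^{-\langle\rho,\nu\rangle}\wt\phi(\la+\nu)$ to $\wt{h\phi}(\la)$. It contributes $h(b)q^{-\langle\rho,\nu\rangle}t^\nu$ to $h_X(t)$, since \eqref{eq:hX} substitutes $z_i=q^{\rho_i}$ in \eqref{eq:satake} for $i>a$. Now sum over $b$.
\end{proof}

\subsection{One operator}
Put $\theta(\la)=1$ if $\la_a=0$, and $\theta(\la)=0$ otherwise. The next proposition is proved in Section~\ref{sec:neighbours}.

\begin{prop}\label{prop:T}
There is an element $T\in\He$ such that, for all $\phi\in\Sch(X)^K$ and $\la\in\Pa$,
\[ \wt{T\phi}(\la)=\sum_{i=1}^a\big(\wt\phi(\la+\ep_i)+\wt\phi(\la-\ep_i)\big)
+\theta(\la)\big(\eta\,\wt\phi(\la+\ep_a)+(\eta-1)\wt\phi(\la)\big). \]
\end{prop}

The following consequence is what allows us to work with $T$ alone.

\begin{lem}\label{lem:escape}
Let $\phi\in\Sch(X)^K$ and $C\ge0$. If $\wt{T^n\phi}(\la)=0$ for all $n\ge0$ and all $C$-deep $\la$, then $\phi=0$.
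\end{lem}

\begin{proof}
Suppose $\phi\ne0$, and let $d$ be the maximum of $|\la|=\sum\la_i$ on the support of $\wt\phi$. Then $\wt{T^n\phi}$ is supported in $|\la|\le d+n$. Record its values in top degree in the homogeneous polynomial
\[ g_n(y_1,\dots,y_a)=\sum_{\la\in\Pa,\ |\la|=d+n}\wt{T^n\phi}(\la)\,D_\la,\qquad D_\la=\det\big(y_i^{\la_j+a-j}\big). \]
The value at $\la$ is the coefficient of $y^l$ in $g_n$, where $l_i=\la_i+a-i$. In particular $g_0\neq0$.

In top degree, only the terms $\la-\ep_i$ of Proposition~\ref{prop:T} contribute. Also $(y_1+\dots+y_a)D_\la=\sum_iD_{\la+\ep_i}$, and $D_{\la+\ep_i}$ has two equal columns if $\la+\ep_i\notin\Pa$. Hence $g_n=(y_1+\dots+y_a)^ng_0$. Write $g_0=\sum_r\gamma_ry^r$. For $\la\in\Pa$ with $|\la|=d+n$, the multinomial theorem gives
\[ \wt{T^n\phi}(\la)=\frac{n!}{l_1!\cdots l_a!}\,P(l),\qquad
P(l)=\sum_r\gamma_r\prod_{i=1}^a l_i(l_i-1)\cdots(l_i-r_i+1). \]
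The polynomial $P$ is independent of $n$, and it is non-zero because its leading form is $g_0$. In the coordinates $\la_1-\la_2,\dots,\la_{a-1}-\la_a,\la_a$, the $\max(C,d)$-deep points form a product of infinite sets. So $P(l)\ne0$ at one of them, and taking $n=|\la|-d$ contradicts the hypothesis.
\end{proof}

\subsection{A polynomial model}
The positive roots of $G_X^\vee$ are $\ep_i\pm\ep_j$ for $i<j\le a$, and $\ep_i$ for $i\le a$. For $f\in R$ and $\la\in\Z^a$, define
\[ \beta(t)=\frac{\prod_{\alpha>0}(1-t^\alpha)}{\prod_{i=1}^a(1-\eta t_i)},\qquad
I_f(\la)=\int_{A_X^{\vee(1)}}f(t)\beta(t)\,t^\la\,dt. \]
Expand the denominator of $\beta$ in geometric series. Then $I_f(\la)$ is the coefficient of $t^{-\la}$ in $f\beta$, so it vanishes when $\la_1$ is large. By Lemma~\ref{lem:orbits}, there is a linear map $\Phi:R\to\Sch(X)^K$ with
\[ \wt{\Phi(f)}(\la)=I_f(\la)\qquad(\la\in\Pa). \]

\begin{lem}\label{lem:model}
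Let $s=\sum_{i=1}^a(t_i+t_i^{-1})$. Then $\Phi(1)=\phi_0$, and $T\Phi(f)=\Phi(sf)$ for all $f\in R$.
\end{lem}

\begin{proof}
The series $\beta$ has constant term $1$, and all its other exponents are lexicographically positive. This gives $\Phi(1)=\phi_0$.

For $\la\in\Pa$ we have $I_{sf}(\la)=\sum_i\big(I_f(\la+\ep_i)+I_f(\la-\ep_i)\big)$. To compare this with Proposition~\ref{prop:T}, we examine the points $\nu=\la\pm\ep_i$ outside $\Pa$. They are of two kinds.

The first kind has $\nu_{j+1}=\nu_j+1$ for some $j<a$. Then $f\beta t^\nu$ is $t_{j+1}-t_j$ times a function symmetric in $t_j$ and $t_{j+1}$, so $I_f(\nu)=0$.

The second kind is $\nu=\la-\ep_a$ with $\la_a=0$. Then $f\beta t^\la(1-\eta t_a)(1+t_a^{-1})$ is $t_a^{-1}-t_a$ times a function invariant under $t_a\mapsto t_a^{-1}$. Its integral vanishes, which says that
\[ I_f(\la-\ep_a)=\eta\,I_f(\la+\ep_a)+(\eta-1)I_f(\la). \]
This is the last term in Proposition~\ref{prop:T}.
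\end{proof}

\subsection{Key argument}
We now pass from $T$ to all of $\He$.

\begin{thm}\label{thm:module}
For $h\in\He$ and $f\in R$, we have $h\Phi(f)=\Phi(h_Xf)$. In particular,
\begin{equation}\label{eq:explicit}
(h\phi_0)(\varpi^\la)=q^{-\langle\rho,\la\rangle}\int_{A_X^{\vee(1)}}h_X(t)\beta(t)\,t^\la\,dt\qquad(\la\in\Pa).
\end{equation}
\end{thm}

\begin{proof}
Fix $h$, write $h_X=\sum c_\nu t^\nu$, and put $\delta(f)=h\Phi(f)-\Phi(h_Xf)$. Take $C$ as in Proposition~\ref{prop:deep}, so large that $\la+\nu\in\Pa$ whenever $\la$ is $C$-deep and $c_\nu\ne0$. Since $I_{h_Xf}(\la)=\sum c_\nu I_f(\la+\nu)$, the function $\wt{\delta(f)}$ vanishes at all $C$-deep points, for every $f\in R$. As $h$ commutes with $T$, Lemma~\ref{lem:model} gives $T^n\delta(f)=\delta(s^nf)$. So $\delta(f)=0$ by Lemma~\ref{lem:escape}. The case $f=1$ is \eqref{eq:explicit}.
\end{proof}

\section{Neighbours}\label{sec:neighbours}

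This section proves Proposition~\ref{prop:T}, using only Section~\ref{sec:prelim}.

Let $\Lambda\in G\Lambda_0$, and let $\ell$ be an isotropic line in $\Lambda/\varpi\Lambda$. Lift a generator of $\ell$ to $z\in\Lambda$ with $Q(z)\in\pp^2$, and form Kneser's neighbour
\[ \Lambda^\ell=\{x\in\Lambda:(x,z)\in\pp\}+\pp^{-1}z. \]
Any other choice of $z$ is a unit multiple of $z+\varpi y$ with $y\in\Lambda$ and $(y,z)\in\pp$, and gives the same lattice. By Lemma~\ref{lem:primitive}, the pair $(\Lambda,\ell)$ is $G$-conjugate to $(\Lambda_0,\kappa e_1)$, where $z=e_1$ gives $\varpi^{-\ep_1}\Lambda_0$. So $z$ always exists, and $\Lambda^\ell\in G\Lambda_0$. The construction is $G$-equivariant, so
\[ (T_0\phi)(\Lambda)=\sum_\ell\phi(\Lambda^\ell) \]
is the action of an element $T_0\in\He$.

\begin{proof}[Proof of Proposition~\ref{prop:T}]
Fix $\la\in\Pa$, and write $\Lambda=\Lambda_\la$, $\Gamma=\Gamma_\la$ and $\theta=\theta(\la)$. Identify $\Lambda/\varpi\Lambda$ with $\kappa^{2k}$ using the basis $\varpi^\la e_{\pm j}$. The basis $w_i=\varpi^{\la_i}v_i$ of $\Gamma$ reduces to
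\[ \bar w_i=e_i\quad(i<a),\qquad \bar w_a=e_a+\theta e_{-a}. \]
Let $\bar\Gamma$ be the span of these vectors. If $w\in\Lambda^\ell\cap E$ is not in $\Lambda$, then $\varpi w$ lies in $\Gamma$ and reduces to a generator of $\ell$. Hence
\begin{equation}\label{eq:meet}
\Lambda^\ell\cap E=\{w\in\Gamma:(w,z)\in\pp\}\qquad\text{if }\ell\not\subset\bar\Gamma.
\end{equation}

For $x\in\kappa^{2k}$, put $\xi_i=(x,\bar w_i)$, and use $\xi_1,\dots,\xi_a$ as coordinates in place of $x_{-1},\dots,x_{-a}$. Then
\[ Q(x)=\sum_{i\le a}\xi_ix_i-\theta x_a^2+\sum_{j>a}x_jx_{-j}. \]
On $\kappa^{2m}$, the last sum takes each value $(q^m-1)q^{m-1}$ times, and the value $0$ a further $q^m$ times. So the number of solutions of $Q(x)=0$ with a given $\xi$ is
\begin{equation}\label{eq:count}
(q^m-1)q^{k-1}+q^m\,r(\xi),
\end{equation}
where $r(\xi)$ is the number of solutions of $\sum_{i\le a}\xi_ix_i=\theta x_a^2$ in $\kappa^a$.

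We sort the isotropic lines into three classes. The unitriangular matrices giving the types below are integral because $\la_1\ge\dots\ge\la_a$.

\smallskip
\emph{Lines in $\bar\Gamma$.} A line in $\bar\Gamma$ is generated by the reduction of some $z=w_i+\sum_{j<i}c_jw_j$ with $c_j\in\oo$, and there are $q^{i-1}$ lines for each $i$. By \eqref{eq:QE}, they are isotropic unless $i=a$ and $\theta=1$. When they are isotropic, \eqref{eq:QE} also gives $Q(z)\in\pp^2$ and $(z,\Gamma)\subset\pp$. Thus $\xi=0$ on $\ell$, and $\Lambda^\ell\cap E=\Gamma+\pp^{-1}z$. So $\Lambda^\ell$ has type $\la-\ep_i$. In the excluded case, $\wt\phi(\la-\ep_a)=0$.

\smallskip
\emph{Lines with $\xi\ne0$.} Scale the generator so that the first non-zero entry of $\xi$ is $\xi_i=1$, and lift the $\xi_j$ to $\oo$. By \eqref{eq:meet}, $\Lambda^\ell\cap E$ has basis
\[ w_j\ \ (j<i),\qquad \varpi w_i,\qquad w_j-\xi_jw_i\ \ (j>i), \]
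so $\Lambda^\ell$ has type $\la+\ep_i$. There are $q^{a-i}$ such $\xi$. For $i<a$ we can solve for $x_i$, so $r(\xi)=q^{a-1}$. For $i=a$ the equation is $x_a=\theta x_a^2$, so $r(\xi)=(1+\theta)q^{a-1}$. By \eqref{eq:count}, the number of lines is $q^{2k-1-i}$ for $i<a$, and $(1+\theta\eta)q^{2k-1-a}$ for $i=a$.

\smallskip
\emph{Lines with $\xi=0$ not in $\bar\Gamma$.} By \eqref{eq:meet}, $\Lambda^\ell$ has type $\la$. We have $r(0)=q^{a-\theta}$, and $Q$ has $q^{a-\theta}$ zeros in $\bar\Gamma$. Subtracting these from \eqref{eq:count}, we find that the number of lines is
\[ \frac{(q^m-1)(q^{k-1}+q^{a-\theta})}{q-1}=c+\theta(\eta-1)q^{k-1}, \]
where $c=(q^m-1)(q^{k-1}+q^a)/(q-1)$ is independent of $\la$.

\smallskip
Now apply Lemma~\ref{lem:orbits}. A neighbour of type $\la\pm\ep_i$ contributes $q^{\mp(k-i)}\wt\phi(\la\pm\ep_i)$ to $\wt{T_0\phi}(\la)$, and one of type $\la$ contributes $\wt\phi(\la)$. Since
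\[ q^{2k-1-i}\,q^{-(k-i)}=q^{i-1}\,q^{k-i}=q^{k-1}, \]
the element $T=q^{1-k}(T_0-c\,1_K)$ acts as stated.
\end{proof}

\section{Plancherel density of basic function}

By \eqref{eq:explicit} with $\la=0$,
\begin{equation}\label{eq:origin}
\langle h\phi_0,\phi_0\rangle=\vol(X(\oo))\,(h\phi_0)(1)=\vol(X(\oo))\int_{A_X^{\vee(1)}}h_X(t)\beta(t)\,dt.
\end{equation}
To reach \eqref{eq:goal}, we average $\beta$ over $W_X$ and compare with $V_X$. Put $\Pi(t)=\prod_{i=1}^a(1-\eta t_i)(1-\eta t_i^{-1})$.

\begin{lem}\label{lem:average}
We have
\[ \sum_{w\in W_X}\beta(wt)=(1+\eta)\,\frac{\det(I-t|_{\mf g_X^\vee/\mf a_X^\vee})}{\Pi(t)}. \]
\end{lem}

\begin{proof}
Let $\rho_X=(a-\frac12,\dots,\frac32,\frac12)$. The Weyl denominator formula reads
\[ \Delta(t):=t^{-\rho_X}\prod_{\alpha>0}(1-t^\alpha)=\sum_{w\in W_X}\sgn(w)\,t^{-w\rho_X}. \]
Writing $\ep_J=\sum_{i\in J}\ep_i$, we have
\[ \beta(t)=\frac{\Delta(t)}{\Pi(t)}\sum_{J\subset\{1,\dots,a\}}(-\eta)^{|J|}\,t^{\rho_X-\ep_J}. \]
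The factor $\Delta/\Pi$ is alternating, so we must antisymmetrise the sum. Suppose $J$ contains an index less than $a$, and let $i$ be the largest one. Then the entries $i$ and $i+1$ of $\rho_X-\ep_J$ are either equal, or are $\frac12$ and $-\frac12$. So $\rho_X-\ep_J$ is fixed by a reflection, and the term drops out. The set $J=\emptyset$ gives $\Delta(t^{-1})$. The set $J=\{a\}$ gives $\eta\Delta(t^{-1})$, because $\rho_X-\ep_a$ is a reflection of $\rho_X$. Finally, $\Delta(t)\Delta(t^{-1})$ is the product of $1-t^\alpha$ over all roots.
\end{proof}

\begin{lem}\label{lem:VX}
We have
\[ \det(I-(t,q^{-1/2})|_{V_X})=(1-\eta)\,\Pi(t)\prod_{j=1}^{m-1}(1-q^{-2j}). \]
\end{lem}

\begin{proof}
Let $S_n$ be the irreducible representation of $\SL_2$ of dimension $n$. Under $\Or_{2a+1}\times\SL_2$,
\[ \mf{so}_{2k}=\textstyle\bigwedge^2(\std\oplus S_{2m-1})=\mf{so}_{2a+1}\oplus(\std\otimes S_{2m-1})\oplus\bigoplus_{j=1}^{m-1}S_{4j-1}. \]
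Taking highest weight vectors in the complement of $\mf{so}_{2a+1}$, we see that $V_X$ consists of $\std$ in degree $2m$ and trivial lines in degrees $4,8,\dots,4(m-1)$. The eigenvalues of $t$ on $\std$ are $1$ and the $t_i^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $h_X$ is $W_X$-invariant, we may replace $\beta$ in \eqref{eq:origin} by its average over $W_X$. By \eqref{eq:vol} and $q^{-2m}=\eta^2$,
\[ (1+\eta)\,\vol(X(\oo))=(1-\eta)^{-1}\prod_{j=1}^{m-1}(1-q^{-2j})^{-1}. \]
Lemmas~\ref{lem:average} and~\ref{lem:VX} now turn \eqref{eq:origin} into \eqref{eq:goal}.
\end{proof}

\begin{rem}
The same proof applies to the larger Hecke algebra of $\SO_{2k}$. The reflection $e_k\leftrightarrow e_{-k}$ lies in $L$ and fixes every $\Lambda_\la$, so the space of unramified functions on $X$ is unchanged. Formula \eqref{eq:hX} still holds and still defines an element of $R$, because its last coordinate is $1$.
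\end{rem}

\end{document}
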